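# Exactly solvable atomic quantum dots: spin-boson dynamics in a Bose gas of arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an atomic quantum dot at the end of a one-dimensional Bose gas is solvable by the Bethe ansatz for a three-parameter family of couplings, which we determine completely. From the many-body Schrödinger equation we derive undamped Rabi oscillations in one regime of this family and incoherent exponential relaxation in another. Both results hold at every interaction strength, with exact expressions for the frequency and the rate.

---

The ohmic spin-boson model is the standard description of a two-state system subject to friction [1]. As its dimensionless bath coupling $\alpha$ grows, the Rabi oscillations are damped, and at $\alpha=1/2$ they give way to incoherent relaxation. Recati, Fedichev, Zwerger, von Delft and Zoller [2] proposed to follow this crossover with an atomic quantum dot, a tight trap that exchanges atoms with a 1d Bose gas through a Raman transition.

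That proposal replaces the gas by a Luttinger liquid and leaves a nonuniversal factor in the tunneling amplitude $\Delta$ undetermined. Its sequel [3] analyzes the point $\alpha=0$ in the same approximation. A dot at the edge of a Luttinger liquid has since been solved exactly, with a linear spectrum and cutoff-dependent couplings [4], and an ideal Fermi bath has been treated numerically [5]. Rigorous derivations of phonon models for an impurity in a Bose gas require a mean-field or dilute scaling [6]. The Lieb-Liniger gas itself has been solved with Dirichlet, Robin and, very recently, second-order boundary conditions [7,8], but without a dot. Integrable dynamical boundaries in the spirit of Sklyanin [9] are known for $q$-boson chains [10] and for the classical nonlinear Schrödinger equation [11]. We know of no derivation of spin-boson dynamics from a Bose gas at finite interaction strength.

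Here we solve the microscopic problem for a dot at the end of the gas. We find all dots to which the Bethe ansatz applies. We then derive the real-time dynamics at both ends of the crossover, $\alpha=0$ in Eq. (12) and $\alpha=1/2$ in Eq. (17). No hydrodynamic approximation, cutoff or unknown coefficient enters, and the density and repulsion of the gas are arbitrary.

We first recall the two target dynamics. At $\alpha=0$ the population is $\cos^2(\Delta t/2)$. At $\alpha=1/2$ the spin-boson model is equivalent to a fermionic resonant level [1,12]. For a bath of length $L$ and sound velocity $v$, in energy units $\pi v/L$,

$$
H_{RL}=y_0d^\dagger d+\sum_{m\in\mathbb Z+1/2}\Big[m\,c_m^\dagger c_m+\sqrt{g/\pi}\,(d^\dagger c_m+{\rm h.c.})\Big].\tag{1}
$$

Define $\vartheta_\infty(y)\in(0,\pi)$ by $\cot\vartheta_\infty=(y_0-y)/g$. The one-particle levels $y$ and their eigenvectors obey

$$
y+\frac{\vartheta_\infty(y)}{\pi}\in\mathbb Z+\tfrac12,\qquad
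|\langle d|y\rangle|^2=\frac{\vartheta_\infty'}{\pi+\vartheta_\infty'},\qquad
\langle m|y\rangle=\frac{\pm\cos\pi y}{\pi(y-m)\sqrt{1+\vartheta_\infty'/\pi}},\tag{2}
$$

where the sign depends only on $y$. For $t<2L/v$ the amplitude to stay in $d$ has modulus $e^{-\Gamma t/2}$, with $\Gamma=2\pi gv/L$. At $y_0=0$, particle-hole symmetry then shows that an empty level coupled to the Fermi sea fills as $(1-e^{-\Gamma t})/2$. In the notation of [1], $\Gamma=\pi\Delta^2/2\omega_c$.

Our system consists of $N$ atoms shared between a gas on $0<x<L$ and a pointlike dot at $x=0$, with occupation states $|n\rangle$. With $\hbar=1$, atomic mass $1/2$ and $c>0$,

$$
\begin{aligned}
H={}&\int_0^L\!dx\,(\partial\psi^\dagger\partial\psi+c\,\psi^\dagger\psi^\dagger\psi\psi)+a\,\psi^\dagger\psi(L)\\
&+\sum_n\Big[|n\rangle\langle n|\big(\delta_n+b_n\psi^\dagger\psi(0)\big)+\Omega_n\big(|n{+}1\rangle\langle n|\psi(0)+{\rm h.c.}\big)\Big].
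\end{aligned}\tag{3}
$$

We set $\delta_0=0$ and abbreviate $b=b_0$, $\delta=\delta_1$, $\Omega=\Omega_0$. The constants $a>0$ and $b$ describe the walls. The gas coupling is $g_{aa}=2c$, and collisions with the dot give $b_n=b+ng_{ab}$. The blockaded dot of [2] is the case $\Omega_1=0$. If the on-site repulsion resolves the transitions $n\to n+1$, separate Raman tones can in principle set each $\Omega_n$ and $\delta_n$.

A state has components $f_n(x_{n+1},\dots,x_N)$ on the sectors $x_{n+1}<\dots<x_N$. Writing $|_0$ for the restriction of the first coordinate to zero, the Schrödinger equation is

$$
(-\nabla^2+\delta_n-E)f_n+\Omega_{n-1}f_{n-1}|_0=0,\qquad(\partial_{n+1}-b_n)f_n|_0=\Omega_nf_{n+1}.\tag{4}
$$

In addition, $(\partial_{j+1}-\partial_j-c)f_n=0$ at $x_j=x_{j+1}$, and $(\partial_N+a)f_n=0$ at $x_N=L$.

Call the dot *solvable* if, on the half line, these equations have a nonzero solution made of plane waves with momenta $\pm k_j$ and $E=\sum k_j^2$, for every $N$ and generic $k_j$. We claim that for $\Omega\ne0$ **the dot is solvable if and only if**

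$$
\begin{gathered}
b_n=b+2cn,\qquad \delta_n=n\delta+bc\,n(n-1)+\tfrac16c^2n(n-1)(4n-5),\\
\Omega_n^2=(n+1)\big[\Omega^2+nc\big(\delta+(b+nc)^2\big)\big]
\end{gathered}\tag{5}
$$

on all levels up to the first vanishing $\Omega_n$. The first condition is simply $g_{ab}=g_{aa}$, and $b,\delta,\Omega$ remain free.

To prove this, put $\zeta_j=ik_j$ and

$$
u(\zeta)=(\zeta+b)(\zeta^2+\delta)-\Omega^2,\qquad s(\zeta,\zeta')=\frac{(\zeta+c)^2-\zeta'^2}{\zeta^2-\zeta'^2}.
$$

Consider

$$
f_n=(-1)^n\Omega_0\cdots\Omega_{n-1}\sum\ \prod_{j>n}\Big[\frac{u(\zeta_j)e^{\zeta_jx_j}}{2\zeta_j}\prod_{i<j}s(\zeta_j,\zeta_i)\Big].\tag{6}
$$

The sum runs over the choice of $n$ momenta absorbed by the dot, and over all orderings and signs of the others. The factors $s$ ensure the contact conditions, as in Gaudin's solution [7].

Setting $x_{n+1}=0$ enlarges the absorbed set to a set $\mathcal B$ of $n+1$ momenta. It produces a factor $S[u]$, or $S[(\zeta-b_n)u]$ if $\partial_{n+1}-b_n$ is applied first, where

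$$
S[U]=\sum_{j\in\mathcal B}\sum_\pm\frac{U(\pm\zeta_j)}{\pm2\zeta_j}\prod_{i\in\mathcal B\setminus j}s(\pm\zeta_j,\zeta_i).
$$

Let $Q(\zeta)=\prod_{\mathcal B}(\zeta^2-\zeta_i^2)$ and $E_{\mathcal B}=\sum_{\mathcal B}k_i^2$. Then $S[U]$ is the sum of all residues of $U$ times

$$
\frac{Q(\zeta+c)/Q(\zeta)-1}{c(2\zeta+c)}=\frac1{\zeta^{2}}\sum_{l=0}^n\Big(1+\frac c\zeta\Big)^{2l}-E_{\mathcal B}\Big(\frac1{\zeta^{4}}+\frac{2nc}{\zeta^{5}}\Big)+O(\zeta^{-6}).
$$

Reading off coefficients gives $S[1]=0$, $S[\zeta]=n+1$, $S[\zeta^2]=cn(n+1)$, and

$$
S[\zeta^3]=\tfrac16c^2n(n+1)(4n-1)-E_{\mathcal B},\qquad S[\zeta^4]=\tfrac13c^3n^2(n^2-1)-2ncE_{\mathcal B}.
$$

Denoting the values (5) by stars, we obtain

$$
S[u]=\delta^*_{n+1}-E_{\mathcal B},\qquad S[(\zeta-b_n)u]=-\Omega_n^{*2}-(b_n-b_n^*)S[u].\tag{7}
$$

For the couplings (5), these two identities are exactly the two equations (4).

Conversely, the contact conditions and the equations linking $f_0$ to $f_1$ fix the amplitudes of $f_0$ to be those of (6), up to a constant. The second equation (4) then generates the higher components. Suppose (5) holds for the lower levels, and take $N=n+1$. Eliminating $f_{n+1}$ gives

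$$
(\delta_{n+1}-E)\,S[(\zeta-b_n)u]+\Omega_n^2\,S[u]=0\quad\text{for all }E.
$$

By (7), the $E^2$ term forces $b_n=b_n^*$. The remaining terms force $\Omega_n^2=\Omega_n^{*2}$, and also $\delta_{n+1}=\delta^*_{n+1}$ unless $\Omega_n=0$. This proves the claim.

The wall at $L$ quantizes the momenta:

$$
\frac{(a+\zeta_j)\,u(\zeta_j)}{(a-\zeta_j)\,u(-\zeta_j)}\,e^{2\zeta_jL}\prod_{l\ne j}\frac{(\zeta_j+c)^2-\zeta_l^2}{(\zeta_j-c)^2-\zeta_l^2}=1.\tag{8}
$$

For real momenta, with $\theta(k)=\arctan(k/c)$ and the odd phase $p(k)=\arg[(a+ik)u(ik)]$, this reads

$$
k_jL+p(k_j)+\sum_{l\ne j}\big[\theta(k_j-k_l)+\theta(k_j+k_l)\big]=\pi J_j.\tag{9}
$$

A bare wall without a dot corresponds to $u=\zeta+b$.

The Jacobian $G$ of the left side is symmetric. In row $j$ its diagonal entry exceeds the sum of the moduli of the others by at least $L+p'(k_j)$. So if $p'\ge-L/2$, Eq. (9) has a unique solution, and a change $r$ of the right side moves it by at most $2\|r\|/L$, in both the $\ell^1$ and $\ell^\infty$ norms. We refer to this as *stability*. For integers $0<J_1<\dots<J_N$ the momenta are positive and increasing. The off-diagonal entries of $G$ are then negative, so $G^{-1}$ has nonnegative entries and the lowest energy belongs to $J_j=j$.

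For $b>0$ and $b\delta>\Omega^2>0$ **these states form a basis**. The argument is modeled on that of Dorlas [13]. All zeros of $u$ lie in the left half plane, so $p'>0$. Vary $c$ at fixed $a,b,\delta,\Omega$. At $c=0$ the model describes free bosons with levels $kL+p(k)\in\pi\mathbb N$.

As $c\to0$, the solutions of (9) tend to $k_jL+p(k_j)=\pi(J_j-j+1)$. Indeed, $\theta\to\pm\pi/2$ between roots with different limits. Within a group with a common limit, the equations for the largest and smallest root bound $kL+p(k)$ from below and above by these values. Thus every free state is reached exactly once.

Different Bethe states contain different plane waves and are linearly independent. The Hamiltonians form an analytic family with compact resolvent, so their eigenvalues lie on analytic branches [14]. Counting multiplicities near $c=0$ identifies every branch with a Bethe energy, and analyticity extends this to all $c>0$. The same proof covers a bare wall with $b>0$, for which see also [8].

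The thermodynamic limit at density $\rho=N/L$ is described by the usual dressed functions [15],

$$
\begin{gathered}
Z(k)=1+\int_{-q}^q\frac{dk'}{\pi}\,\theta'(k-k')Z(k'),\qquad Y(k)=2k+\int_{-q}^q\frac{dk'}{\pi}\,\theta'(k-k')Y(k'),\\
\rho=\frac1\pi\int_0^qZ\,dk.
\end{gathered}\tag{10}
$$

The Luttinger parameter is $K=Z(q)^2$, and the sound velocity is $v=Y(q)/Z(q)=2\pi\rho/K$. For bounded $p'$, the ground-state roots fill $(0,q)$ with density $LZ/\pi$, and

$$
L\,(G^{-1}2k)_j-Y(k_j)/Z(k_j)\to0\quad\text{uniformly in }j.\tag{11}
$$

Both statements follow from stability, on inserting the limiting forms and comparing sums with integrals.

We now turn to the dynamics, beginning with the coherent regime. Choose

$$
b=-c/2,\qquad b_1=3c/2,\qquad\delta=-c^2/4-\Omega^2/c.
$$

Then (5) gives $\Omega_1=0$, so this is the two-level dot of [2]. We take $a=c/2$, which makes a level degeneracy exact at finite $L$. Start with the dot filled and the gas in its ground state, and let $P(t)$ be the probability that the dot is occupied. For bounded $N/L$, all large $L$ and $0<\Omega\le c^{3/2}/16$, we shall prove

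$$
\big|P(t)-\cos^2(\Delta t/2)\big|\le C\,\Omega^{3/2}t,\tag{12}
$$

with $C$ **independent of the system size**. Here $\Delta$ is proportional to $\Omega$, and in the thermodynamic limit

$$
\Delta=2\Omega\sqrt c\,\Big[1+\frac1{\pi c}\int_0^qY(k)h(k)\,dk\Big],\qquad h(k)=\frac k{k^2+c^2/4}-\frac k{k^2+9c^2/4}.\tag{13}
$$

The oscillations therefore last for a number of periods that diverges at least as $\Omega^{-1/2}$ at weak drive, however strong the interaction.

With $\epsilon=\Omega/\sqrt c$ we have $u=(\zeta+c/2)[(\zeta-c/2)^2-\epsilon^2]$. We look for $N-1$ real momenta and one bound root $\zeta=\kappa=c/2+\tilde\epsilon$. Equation (8) for the bound root becomes

$$
\tilde\epsilon^2-\epsilon^2=\tilde\epsilon^2\eta,\qquad\eta=\Big[1-\frac{\epsilon^2}{(c+\tilde\epsilon)^2}\Big]e^{-2\kappa L}\prod_j\frac{(\kappa-c)^2+k_j^2}{(\kappa+c)^2+k_j^2}.\tag{14}
$$

The real momenta obey (9) with $J_j=j$ and

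$$
p=2\arctan\frac{2k}c-\sum_\pm\arctan\frac k{c/2\pm\epsilon}+\arctan\frac k{3c/2+\tilde\epsilon}+\arctan\frac k{c/2-\tilde\epsilon}.
$$

For $|\epsilon|\le c/8$ and $|\tilde\epsilon|\le c/4$, stability shows that their first two derivatives in these parameters are $O(1/L)$. The quantity $\eta$ and its derivatives are exponentially small in $L$. By contraction, $\tilde\epsilon=\epsilon/\sqrt{1-\eta}$ has a unique solution, smooth in $\epsilon$ of either sign. Its energy is

$$
\mathcal E(\Omega)=-\kappa^2+\sum k_j^2=E_0-w\Omega+O(\Omega^2),\qquad w=\frac{c+2k\cdot G^{-1}h}{\sqrt{c(1-\eta)}}\Big|_{\epsilon=0}>0,
$$

with a remainder uniform in $L$. By (11), $\Delta=2w\Omega$ tends to (13).

Next we identify the ground state. At $\Omega=0$, the phase $p$ is that of the two walls $a$ and $b_1$. Hence $E_0$ is the ground energy with the dot filled.

It is also the ground energy with the dot empty. To see this, increase the interaction to $c'\ge c$, keeping $a=-b=c/2$ fixed. The root $\zeta=c/2$ solves the bare-wall equations, with denominators cleared, for every $c'$. The other roots obey (9) with $p=\sum_\pm\arctan[k/(c'\pm c/2)]$. As $c'\to\infty$ the energy tends to $-c^2/4+\sum_{j<N}(\pi j/L)^2$, the ground energy of impenetrable bosons between these walls. A bosonic ground state is nondegenerate, so this branch remains the lowest down to $c'=c$, where its energy is $E_0$.

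The two levels emerging from this doublet are thus $\mathcal E(\pm\Omega)$. For $\Omega>0$ the ground state is again nondegenerate, because $f_1\to-f_1$ makes the tunneling term negative. Its energy is therefore $\mathcal E(\Omega)$ throughout our range. Write

$$
H=E_0+A+\Omega V-\Omega^2n/c,\qquad V=|1\rangle\langle0|\psi(0)+{\rm h.c.},
$$

where $A\ge0$ is independent of $\Omega$. We have shown that, for $|\Omega'|\le c^{3/2}/8$,

$$
A+\Omega'V\ge-w|\Omega'|-C\Omega'^2.\tag{15}
$$

First-order perturbation theory shows that the two combinations $\Phi_\sigma$, $\sigma=\pm1$, of the doublet states satisfy $A\Phi_\sigma=0$ and $\langle\Phi_\sigma|V|\Phi_\sigma\rangle=-\sigma w$.

Inequality (15) controls the evolving state $\Psi(t)$. Energy conservation gives $\langle A+\Omega V\rangle\le0$, so

$$
\langle A\rangle=2\langle A+\Omega V\rangle-\langle A+2\Omega V\rangle=O(\Omega).
$$

The form $B=A+\Omega(\sigma V+w)+C\Omega^2$ is nonnegative and is bounded above by $2A+O(\Omega)$, again by (15). Its expectation is $C\Omega^2$ in $\Phi_\sigma$ and $O(\Omega)$ in $\Psi(t)$. The Cauchy-Schwarz inequality gives $\langle\Phi_\sigma|B|\Psi\rangle=O(\Omega^{3/2})$. Dropping the constant $E_0$, this means

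$$
i\partial_t\langle\Phi_\sigma|\Psi\rangle=-\sigma w\Omega\,\langle\Phi_\sigma|\Psi\rangle+O(\Omega^{3/2}).
$$

Both amplitudes therefore rotate freely up to an error $O(\Omega^{3/2}t)$. By unitarity, the weight outside the doublet is at most of the same order. This proves (12).

As a check, insert the weak-coupling forms $Y\simeq k\sqrt{q^2-k^2}/c$ and $q\simeq2\sqrt{c\rho}$. Equation (13) gives $\Delta\simeq2\Omega\sqrt\rho$, the Bose enhancement expected in [2,3]. For $c\gg\rho$ it gives $\Delta\simeq2\Omega\sqrt c$ instead.

The incoherent regime occurs when the dot is resonant with the Fermi point of the Bethe roots. Fix $a,b,c,\rho>0$ and keep all the levels (5). The two states of the spin are now "empty" and "occupied". For a bare-wall state with roots $\lambda_j$ and integers $I_j$, define

$$
\pi\xi(k)=kL+\arctan\frac ka+\arctan\frac kb-\theta(2k)+\sum_l\big[\theta(k-\lambda_l)+\theta(k+\lambda_l)\big],
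$$

so that $\xi(\lambda_j)=I_j$. Call a state *low-lying* if its integers differ from $1,\dots,N$ by fixed amounts in a fixed number of top entries. Let $L\to\infty$ with

$$
\frac{\Omega^2L\sqrt K}{2\pi(b^2+q^2)}\to g>0,\qquad\delta=k_0^2+\frac{b\Omega^2}{b^2+k_0^2},\qquad\xi(k_0)-N-\tfrac12\to y_0.\tag{16}
$$

Start with the dot empty and the gas in any low-lying state. We shall prove that **$P(t)$ converges to $\langle d^\dagger d\rangle(t)$ of the model (1)**, uniformly for bounded $t/L$. The corresponding initial state of (1) has the levels $m_j=I_j-N-\frac12$ filled. In particular, for the ground state at $y_0=0$ and $t<2L/v$,

$$
P(t)=\tfrac12\big(1-e^{-\Gamma t}\big)+o(1),\qquad\Gamma=\frac{2\pi\rho\,\Omega^2}{\sqrt K\,(b^2+q^2)}.\tag{17}
$$

Since $g$ is arbitrary, this time window contains as many decay times as desired.

The proof needs the overlaps of bare-wall states with eigenstates of $H$. They are determinants of the type found by Slavnov and known for open spin chains [16,17]. We derive them because the norms must now include the dot. Let

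$$
\chi_\zeta=\sum_{\text{orderings}}\ \prod_{i<j}\Big(1+\frac c{\zeta_j-\zeta_i}\Big)e^{\sum\zeta_jx_j}.
$$

Let $\mathcal I_N(\zeta'|\zeta)$ be the integral of $\chi_{\zeta'}\chi_\zeta$ over $0<x_1<\dots<x_N<\infty$, continued from negative real parts to a rational function. Green's identity gives

$$
\sum_j(\zeta_j'^2-\zeta_j^2)\,\mathcal I_N=\sum_{j,k}(\zeta_j-\zeta'_k)\prod_{i\ne j}\Big(1+\frac c{\zeta_i-\zeta_j}\Big)\prod_{l\ne k}\Big(1+\frac c{\zeta'_l-\zeta'_k}\Big)\mathcal I_{N-1},\tag{18}
$$

where $\zeta_j$ and $\zeta'_k$ are omitted in $\mathcal I_{N-1}$.

Since $\chi$ is entire, direct integration produces poles only where a sum of equally many $\zeta$'s and $\zeta'$'s vanishes. The recursion produces instead the corresponding differences of sums of squares, which are irreducible unless each sum has one term. So $\mathcal I_N$ has only simple poles, at $\zeta_j=-\zeta'_k$. The residue at $\zeta_N=-\zeta_N'$ comes from $x_N\to\infty$ and equals

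$$
-\mathcal I_{N-1}\prod_{i<N}\Big(1+\frac c{\zeta'_N-\zeta'_i}\Big)\Big(1+\frac c{\zeta_N-\zeta_i}\Big).
$$

By (18), $\mathcal I_N\to0$ as $\zeta_N\to\infty$.

Let $F_\beta(\zeta')$ be the function $f_0$ of (6), with $u$ replaced by a linear polynomial $\beta$. It is a combination of the $\chi$'s with all signs of $\zeta'$. Its half-line integral against $\chi_\zeta$ is

$$
\int F_\beta(\zeta')\chi_\zeta=\frac{\prod_j\beta(-\zeta_j)\ \det\Big[\dfrac{\prod_{l\ne k}\big((\zeta_j-c)^2-\zeta_l'^2\big)}{\zeta_j^2-\zeta_k'^2}\Big]}{\prod_{i<j}(\zeta_j'^2-\zeta_i'^2)(\zeta_i-\zeta_j)(\zeta_i+\zeta_j-c)}.\tag{19}
$$

Indeed, both sides vanish as $\zeta_N\to\infty$. The right side is regular at $\zeta_N=\zeta_i$ and $\zeta_N=c-\zeta_i$, where two rows are proportional. At $\zeta_N=-\zeta'_N$, the residue of each side is its value for $N-1$ times

$$
-\frac{\beta(\zeta'_N)}{2\zeta'_N}\prod_{i<N}s(\zeta'_N,\zeta'_i)\Big(1+\frac c{\zeta_N-\zeta_i}\Big).
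$$

The other poles follow by symmetry, and induction proves (19).

Now let $\varphi_z$ be the image of $F_{\zeta+a}(iz)$ under $x\to L-x$. It satisfies the condition at $L$ for all momenta $z$, and its restriction to $x_1=0$ is a combination of such functions with one momentum less. Green's identity on $(0,L)$ therefore gives $\int\varphi_\lambda\varphi_z$ the same recursion as (18) gives the half-line integral. The two integrals are equal.

For a Bethe eigenstate, $f_0=\pm\varphi_k\prod_j|u(ik_j)/(a+ik_j)|$, since both functions are real and have the same amplitude ratios. For a bare-wall eigenstate $\lambda$, summing (19) over the signs of $\zeta$ then gives

$$
\int F_{\zeta+b}(i\lambda)\,\varphi_z=\pm\frac{\det T^{\zeta+b}}{\mathcal D(\lambda)\mathcal D(z)},\qquad
T^u_{jk}=\frac{{\rm Im}\big[(a+iz_j)u(iz_j)e^{iz_jL}\prod_{l\ne k}\big((c+iz_j)^2+\lambda_l^2\big)\big]}{z_j(z_j^2-\lambda_k^2)},\tag{20}
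$$

where $\mathcal D(z)=\prod_{i<j}(z_j^2-z_i^2)$.

The mirror argument applies to two full vectors (6), including all their dot components. Green's identity now has no contribution from $x=0$, and restriction to $x_N=L$ gives vectors (6) with one momentum less. If $\lambda$ solves (9), the scalar product is therefore $\pm\prod_j|u(i\lambda_j)/(a+i\lambda_j)|\det T^u/\mathcal D(\lambda)\mathcal D(z)$.

Put $\Lambda(z,\lambda)=|(z-ic)^2-\lambda^2|$. As $z\to\lambda$, Eq. (9) gives

$$
T^u_{jk}\to\pm|(a+i\lambda_j)u(i\lambda_j)|\prod_{l\ne j}\Lambda(\lambda_j,\lambda_l)\,\frac{G_{jk}}{2\lambda_j\lambda_k},
$$

with a sign depending only on $j$. The squared norm, with or without the dot, is thus

$$
\|f\|^2=\frac{\det G}{\mathcal D(\lambda)^2}\prod_j\frac{|u(i\lambda_j)|^2}{2\lambda_j^2}\prod_{j\ne l}\Lambda(\lambda_j,\lambda_l).\tag{21}
$$

Combining (20) and (21), and splitting $T$ into partial fractions, we find the normalized overlap of a bare-wall state $\lambda$ with an eigenstate $z$ of $H$:

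$$
\begin{gathered}
\langle\lambda|z\rangle=\frac{R\,\det M}{\sqrt{\det G(\lambda)\det G(z)}},\qquad
M_{jk}=2\lambda_k\,{\rm Im}\Big\{e^{i\pi\xi(z_j)}\Big[\frac1{z_j^2-\lambda_k^2}-\frac1{(z_j-ic)^2-\lambda_k^2}\Big]\Big\},\\
R=\prod_j\Big|\frac{b+iz_j}{b+i\lambda_j}\Big|\,\Big|\frac{c+2i\lambda_j}{c+2iz_j}\Big|^{1/2}\prod_{j,k}\frac{\Lambda(z_j,\lambda_k)}{\sqrt{\Lambda(z_j,z_k)\Lambda(\lambda_j,\lambda_k)}}.
\end{gathered}\tag{22}
$$

Signs depending on only one of the two states have been absorbed into their phases.

We evaluate (22) for low-lying states, starting with the roots. The dot adds to the bare-wall phase an angle $\vartheta\in(0,\pi)$ given by

$$
\cot\vartheta=\frac{(\delta-k^2)(b^2+k^2)-b\Omega^2}{\Omega^2k}.
$$

In the variable $y=\xi(k)-N-\frac12$ it tends to $\vartheta_\infty(y)$. For $k\le k_0$ it obeys $\vartheta\le C/(1+L|k-k_0|)$. For bounded $k$, both $|\vartheta'|$ and $|\partial_\delta\vartheta|$ are at most $CL/(1+L|k-k_0|)^2$.

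Treat $\vartheta(z_j)$ as a change in the right side of the bare-wall equations. Stability in $\ell^\infty$ gives $z_j-\lambda_j=O(1/L)$, so $\vartheta(z_j)\le C/(N+1-j)$. Stability in $\ell^1$ then gives

$$
\sum_j|z_j-\lambda_j|=O\Big(\frac{\ln L}L\Big),\qquad\xi(z_j)+\frac{\vartheta(z_j)}\pi=J_j+O\Big(\frac{\ln L}L\Big).\tag{23}
$$

Hence the top values $y_j=\xi(z_j)-N-\frac12$ converge to the levels (2).

For two such eigenstates, subtracting their equations gives $\bar G(z-z')=r$. Here $\bar G$ is an averaged bare-wall Jacobian, and $r_j=\pi(J_j-J'_j)-\vartheta(z_j)+\vartheta(z_j')$. For the top entries, $r_j-\pi(y_j-y'_j)\to0$. Where $J_j=J'_j$, Eq. (23) gives $z_j-z'_j=O(L^{-2}\ln L)$, so these entries contribute $o(1)$ to $\|r\|_1$. By (11),

$$
E_z-E_{z'}=r\cdot\bar G^{-1}(z+z')=\frac{\pi v}L\Big[\sum_{J_j\ne J_j'}(y_j-y_j')+o(1)\Big].
$$

These are the energy differences of (1).

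Next we take the limit of the overlap. The function $\ln\Lambda$ is smooth and symmetric, and the logarithm of the double product in $R$ is a second difference. So (23) gives $R\to1$.

Write $G(\lambda)_{jk}=d_j\delta_{jk}-\theta'(\lambda_j-\lambda_k)+\theta'(\lambda_j+\lambda_k)$, with $d_j=\pi\xi'(\lambda_j)$. The same form holds for $G(z)$, with $\tilde d_j=\pi\xi'(z_j)+\vartheta'(z_j)+o(1)$. Scaling out these diagonal factors turns the two matrices into $1-X$ and $1-X'$, where $X$ and $X'$ have entries $O(1/L)$. Similarly,

$$
\frac{(-1)^jM_{jk}}{\sqrt{\tilde d_jd_k}}=U_{jk}-X''_{jk},\qquad U_{jk}=\frac{(-1)^j\,2\lambda_k\sin\pi\xi(z_j)}{(z_j^2-\lambda_k^2)\sqrt{\tilde d_jd_k}},
$$

with $X''_{jk}=O(1/L)$.

Below the top entries, $\xi(z_j)=j-\nu_j$ with $|\nu_j|\le C/(N+1-j)+CL^{-1}\ln L$. In those rows $X'$ and $X''$ differ from $X$ by $O(L^{-1})$ times this bound. Thus $X'-X$ and $X''-X$ tend to zero in Hilbert-Schmidt norm, and so do their traces. In the same rows,

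$$
|U_{jk}|\le\frac{C|\nu_j|}{|j-k|}\quad(k\ne j),\qquad U_{jj}=1+O\Big(\nu_j^2+\frac{|\nu_j|}j+\frac{|\vartheta'(z_j)|}L+\frac{\ln L}{L^2}\Big).
$$

In the top rows $|U_{jk}|\le C/(1+|j-k|)$.

Count indices from the top. The entries of $U$ converge to the one-particle overlaps $\langle m_k|y_j\rangle$ of (2). By the bounds just given, $U-1$ converges in Hilbert-Schmidt norm and its trace converges. It follows that $(U-1)X$ tends to zero in both senses, because any fixed block of $U-1$ meets only finitely many rows of $X$.

We now use $\det(1+B)=e^{{\rm Tr}B}\det_2(1+B)$, where $\det_2$ is uniformly continuous on Hilbert-Schmidt bounded sets [18]. This gives

$$
\det(U-X'')=\det U\,\det(1-X)+o(1),\qquad\det(1-X')=\det(1-X)+o(1).
$$

The last determinant is bounded away from zero, since $G\ge L$ and $d_j\le CL$. All interaction factors in (22) therefore cancel, and $\langle\lambda|z\rangle$ converges to the Slater overlap of the model (1). The Hilbert-Schmidt property also ensures that, for each $\lambda$, the squares of these limiting overlaps sum to one [19]. A low-lying initial state is thus asymptotically exhausted by low-lying eigenstates of $H$.

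It remains to show that the empty component of an eigenstate loses no weight to highly excited gas states. We do this by computing its norm. Let $E_0$ now be the bare-wall ground energy. We first need the uniform bound

$$
H-E_0\ge\tfrac b4\,\psi^\dagger\psi(0)+n-C.\tag{24}
$$

Bound each tunneling term below by $-t_n\|f_n|_0\|^2-(\Omega_n^2/t_n)\|f_{n+1}\|^2$, with $t_n=b/2+7cn/4$. This leaves a wall coefficient of at least $b/2$, and dot energies that grow as $(\frac23-\frac47)c^2n^3$. By stability, lowering the wall coefficient to $b/4$ and removing $n$ atoms lowers the gas ground energy by at most $C(n+1)$. This proves (24). Since $E_z=E_0+o(1)$ by (23), both $\psi^\dagger\psi(0)$ and $n$ have bounded expectations in the state $z$.

At $\Omega=0$, the levels $n\ge1$ form a Hamiltonian $H_{\rm occ}(\delta)$. Substitution in (5) shows that it is again a solvable dot, with energy offset $\delta$ and $u=(\zeta+b)[(\zeta+c)^2+\delta]$. Its Bethe equations are those of the bare wall with one root frozen at $\sqrt\delta$. By completeness, stability and (10)-(11), its ground energy $E_1(\delta)$ satisfies

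$$
E_1=E_0+O(1/L),\qquad E_1'\to Y(q)/2q>0,\qquad E_1''=O(1).
$$

Let $\Psi'$ be the occupied part of the normalized eigenstate $z$, and put $W=\partial_\delta H_{\rm occ}$. For $n\ge1$, the coefficients $\partial_\delta\Omega_n$ and $\partial_\delta^2\Omega_n$ are uniformly bounded. The changes of $\Omega_n$ and $\partial_\delta\Omega_n$ due to $\Omega$ are uniformly $O(\Omega^2)$. So (24) shows that all $\Omega$-dependent terms of $H$ have expectation $o(1)$, and hence $\langle\Psi'|H_{\rm occ}-E_1|\Psi'\rangle=o(1)$.

Expand the inequality $H_{\rm occ}(\delta+\delta')\ge E_1(\delta+\delta')$ in $\Psi'$, for small $\delta'$ of both signs. It gives $\langle\Psi'|W|\Psi'\rangle=E_1'\|\Psi'\|^2+o(1)$. The Hellmann-Feynman theorem then yields

$$
\partial_\delta E_z=\frac{Y(q)}{2q}\,\|\Psi'\|^2+o(1).\tag{25}
$$

The left side can also be computed from (9). Stability gives $\|\partial_\delta z\|_1=O(1)$, so $\partial_\delta z_j=-\partial_\delta\vartheta(z_j)/\tilde d_j+O(1/L)$. Near the resonance, $\partial_\delta\vartheta/\vartheta'\to-1/2q$. The total derivative $r_j=d\vartheta(z_j)/d\delta$ therefore satisfies

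$$
\frac{r_j}L\to-\frac{Z(q)}{2q}\,\frac{\vartheta_\infty'(y_j)}{\pi+\vartheta_\infty'(y_j)},
$$

with $|r_j|/L\le C/(N+1-j)^2$. We have $\partial_\delta E_z=-r\cdot G^{-1}2z$, where $G$ is the bare-wall Jacobian. By (11) and (2), this tends to $[Y(q)/2q]\sum_j|\langle d|y_j\rangle|^2$.

Comparison with (25) shows that $\|\Psi'\|^2$ tends to the level occupation in the model (1). The empty component of each eigenstate thus converges in norm as well as coefficient by coefficient. All matrix elements of the empty-dot projector between low-lying eigenstates converge. Together with the convergence of the energy differences and of the initial overlaps, this proves the convergence of $P(t)$. Equation (17) follows from $\Gamma=2\pi gv/L$, Eq. (16) and $v=2\pi\rho/K$.

The two solvable points of the ohmic spin-boson model are therefore realized by one family of microscopic Hamiltonians, at every interaction strength. The results concern a dot at the end of the gas, and the incoherent dynamics is established in the limit (16). Intermediate values of $\alpha$ and the localized regime are not covered, and for them the Luttinger-liquid treatments [2-4] remain the available description. Equations (13) and (17) contain no fitting parameter, so they can serve as benchmarks for those treatments, for numerical methods and for experiments with strongly correlated gases.

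**References**

[1] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[2] A. Recati, P. O. Fedichev, W. Zwerger, J. von Delft and P. Zoller, arXiv:cond-mat/0212413.

[3] A. Recati *et al.*, Phys. Rev. Lett. **94**, 040404 (2005).

[4] C. Rylands and N. Andrei, arXiv:1705.08767.

[5] M. Knap, D. A. Abanin and E. Demler, arXiv:1306.2947.

[6] K. Myśliwy and R. Seiringer, arXiv:2003.12371; J. Lampart and A. Triay, arXiv:2411.11655; J. Lampart, P. Pickl and S. Spruck, arXiv:2604.11976.

[7] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); M. Gaudin, Phys. Rev. A **4**, 386 (1971).

[8] J. F. van Diejen and E. Emsiz, arXiv:1602.02152; J. F. van Diejen, arXiv:2612.35938. The latter proves completeness and Gaudin norm formulas for walls of order at most two.

[9] E. K. Sklyanin, J. Phys. A **21**, 2375 (1988).

[10] J. F. van Diejen and E. Emsiz, arXiv:1308.2242; J. F. van Diejen, E. Emsiz and I. N. Zurrián, arXiv:1611.05922.

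[11] C. Zambon, JHEP **08**, 036 (2014).

[12] F. Guinea, V. Hakim and A. Muramatsu, Phys. Rev. B **32**, 4410 (1985).

[13] T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

[14] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Ch. VII.

[15] V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge, 1993).

[16] N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989); O. Tsuchiya, J. Math. Phys. **39**, 5946 (1998).

[17] N. Kitanine *et al.*, J. Stat. Mech. P10009 (2007); C. Abetian, N. Kitanine and V. Terras, arXiv:2409.15194.

[18] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Ch. 9.

[19] D. Shale and W. F. Stinespring, J. Math. Mech. **14**, 315 (1965).
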